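\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\Exp{\mathrm{E}}
\def\opt{\mathtt{OPT}}
\def\alg{\mathtt{ALG}}

\begin{document}

\title{Social Welfare of Random Serial Dictatorship via a Single Swap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the theorem of Bhalgat, Chakrabarty and Khanna that random serial dictatorship (RSD) has ordinal welfare factor at least $1/2-o(1)$. We give a proof of a few lines which also removes the error term: against any benchmark matching, at least $n/2$ of the $n$ agents, in expectation, do as well as in the benchmark. The proof adds to the queue an observer who takes nothing. On average the observer finds half of the items free, and swapping an agent with the observer shows that the agent is at least as likely to find any given item free. The same swap yields the linear welfare factor of RSD.
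\end{abstract}

\section{Introduction}

A one-sided matching market consists of a set $A$ of $n$ agents and a set $I$ of $n$ items. Every agent ranks the items and is to receive one of them. {\em Random serial dictatorship} (RSD) lines the agents up uniformly at random and lets each in turn take his favourite among the items still free.

How good is the resulting matching? Bhalgat, Chakrabarty and Khanna~\cite{BCK} proposed a measure that needs only the rankings. Fix a benchmark matching $M^*$, and call an agent $a$ {\em happy} if he receives $M^*(a)$ or an item he prefers to it. The {\em ordinal welfare factor} of a mechanism is the expected fraction of happy agents, in the worst case over instances and benchmarks. The main theorem of~\cite{BCK} (Theorem~1 there) says that for RSD this factor is at least $1/2-o(1)$. We give a simpler proof, which has no error term.

\begin{theorem}\label{thm:ord}
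For every instance and every benchmark matching $M^*$, the expected number of happy agents under RSD is at least $n/2$.
\end{theorem}

An arriving agent finds about half of the items free on average, so the bound is easy to guess. The obstacle is that each agent cares about a different item and looks at a different set of free items, so these averages cannot simply be added. In~\cite{BCK} this is handled by a charging argument and a recurrence over time. We instead compare all agents with one {\em observer}, who stands in the queue and takes nothing. Then there is only one set to count. The whole proof is Section~\ref{sec:proof}, and it uses no outside result.

\paragraph{Linear Utilities.}
The recurrence of~\cite{BCK} is also used there for linear utilities, where it gives a welfare factor of $2/3-o(1)$ on efficient instances and $0.526$ in general. The observer replaces it here too. In the general case it gives the asymptotically tight constant, which~\cite{BCK} left open. Let $\beta=0.6601\ldots$ be the root of $\beta^3-3\beta^2-3\beta+3$ in $(0,1)$.

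\begin{theorem}\label{thm:lin}
With linear utilities, RSD obtains at least a $2/3-o(1)$ fraction of the optimum on efficient instances, and at least a $\frac{n}{n+1}\beta$ fraction on all instances. There are arbitrarily large instances on which it obtains at most a $\beta+o(1)$ fraction.
\end{theorem}

\subsection{Preliminaries}

\noindent{\em Preferences and Benchmarks.}
Preference lists are strict and, except in Section~\ref{sec:ext}, complete. We may assume that $M^*$ is perfect, since extending a benchmark can only make fewer agents happy.

\smallskip
\noindent{\em Linear Utilities.}
These are needed only for Theorem~\ref{thm:lin}. If $i$ is the $r$th choice of agent $a$, his utility for it is $u_a(i)=1-(r-1)/n$. We write $\opt$ for the largest total utility of a matching and $\alg$ for the expected total utility of RSD. An instance is {\em efficient} if some matching gives every agent utility $1-o(1)$.

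\subsection{Related Work}

The closest work is~\cite{BCK}, and we know of no later proof of its ordinal bound. Chakrabarty and Swamy~\cite{CS} study a different ordinal measure. Filos-Ratsikas, Frederiksen and Zhang~\cite{FFZ} and Adamczyk, Sankowski and Zhang~\cite{ASZ} analyze RSD under normalized cardinal utilities. The martingale argument of~\cite{ASZ} gives welfare $\opt^2/(en)$ for utilities in $[0,1]$, that is, a factor $1/e$ when $\opt=n$.

As observed in~\cite{BCK}, RSD is related to the online matching algorithm of Karp, Vazirani and Vazirani~\cite{KVV}. The analysis of that algorithm was simplified by Birnbaum and Mathieu~\cite{BM}, by Devanur, Jain and Kleinberg~\cite{DJK}, and by Eden, Feldman, Fiat and Segal~\cite{EFFS}. Section~\ref{sec:compare} explains what our proof owes to these.

The one property of serial dictatorship that we need is that removing an agent leaves more items for those behind him. This is standard. It is used in \cite[Claim~1]{BCK}, and versions of the induction we give appear in~\cite{EFFS} and in \cite[Lemma~5.9]{CHHHR}. Comparing what an arriving customer sees with what an outside observer sees is a familiar idea in queueing theory~\cite{SM}.

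\section{Ordinal Welfare Factor of RSD}

We first recall from~\cite{BCK} why no mechanism can guarantee more than $(n+1)/2$ happy agents. Give all agents the same list and choose $M^*$ uniformly at random. The holder of the $j$th item is happy with probability $(n-j+1)/n$, and these numbers add up to $(n+1)/2$. So Theorem~\ref{thm:ord} is within half an agent of the best possible.

\subsection{Proof of Theorem~\ref{thm:ord}}\label{sec:proof}

Add an observer $o$ who takes no item, and let $\sigma$ be a uniformly random order of $A\cup\{o\}$. The agents still pick in a uniformly random order, so the outcome is that of RSD. For $x\in A\cup\{o\}$, let $F_x(\sigma)$ be the set of items that are free when the turn of $x$ comes. For an agent $a$, let $\sigma^a$ be $\sigma$ with the places of $a$ and $o$ exchanged.

\begin{lemma}\label{lem:swap}
$F_o(\sigma)\subseteq F_a(\sigma^a)$ for every agent $a$ and every order $\sigma$.
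\end{lemma}

The theorem follows at once. Agent $a$ is happy whenever he finds $M^*(a)$ free. Since $\sigma^a$ is also uniformly random, the lemma gives
\[
\sum_{a\in A}\Pr[a\text{ is happy}]
\ \ge\ \sum_{a\in A}\Pr[M^*(a)\in F_a(\sigma^a)]
\ \ge\ \sum_{a\in A}\Pr[M^*(a)\in F_o(\sigma)]
\ =\ \Exp\,|F_o(\sigma)|\ =\ \frac n2 .
\]
The last step holds because the number of agents ahead of $o$ is uniform on $\{0,1,\ldots,n\}$.

\begin{proof}[Proof of Lemma~\ref{lem:swap}]
Run $\sigma$ and $\sigma^a$ side by side, stopping just before the place of $o$ in $\sigma$, which is the place of $a$ in $\sigma^a$. Let $S$ and $S'$ be their current sets of free items. Initially $S=S'$, and we check that every step preserves $S\subseteq S'$. If $a$ picks in the first run, then $o$ takes nothing in the second, so only $S$ shrinks. At any other step the same agent picks in both runs. The item he takes from $S'$ is either outside $S$, or is also his favourite in $S$ and leaves both sets.
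\end{proof}

\subsection{Relation to the original proof and to online matching}\label{sec:compare}

The proof in~\cite{BCK} follows the expected number $D_t$ of agents who are still waiting at time $t$ and can no longer be made happy. It notes that $D_t$ would be easy to bound if the events ``$a$ arrives after time $t$'' and ``$M^*(a)$ is gone by time $t$'' were independent. As they are not, it uses the removal property and a count over the positions of $a$ to compare joint probabilities at times $t$ and $t+1$. This gives $\frac{t+1}{n-t}D_t+D_{t+1}\le t+1$. A second inequality between $D_t$ and $D_{t+1}$ then bounds $D_t$, and summing the resulting bounds over $t$ gives $n/2-O(1)$. Of these steps we keep only the removal property. The place of the observer really is independent of the run, so there is no dependence to correct for.

The short analyses of online matching also work by decoupling one participant from the run. In~\cite{BM} he is moved to a fresh random rank, which gives one inequality for each rank. In~\cite{DJK,EFFS} he has a continuous random label, which is compared with a threshold defined by the run without him. Our observer is a descendant of these devices, since his place serves as a fresh random rank for all agents at once. Making that place a member of the queue turns the decoupling into a transposition, and no rank-by-rank estimate, threshold or conditioning is needed.

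\section{Linear Welfare Factor of RSD}\label{sec:lin}

We prove the first statement of Theorem~\ref{thm:lin} here and the other two in Appendix~\ref{app:lin}. Let $v_a(S)=\max_{i\in S}u_a(i)$, with $v_a(\emptyset)=0$. By Lemma~\ref{lem:swap}, the expected utility of $a$ is at least $\Exp\,v_a(F_o(\sigma))$. Let $S_k$ be the set of items left after $k$ agents have picked. Given the order of the agents, the observer sees $S_k$ with $k$ uniform on $\{0,\ldots,n\}$. Hence
\begin{equation}\label{eq:lin}
\alg\ \ge\ \frac1{n+1}\,\Exp\sum_{k=0}^n\sum_{a\in A}v_a(S_k).
\end{equation}
We always have $v_a(S_k)\ge 1-k/n$, because only $k$ items are missing from $S_k$.

Suppose that $M^*$ gives every agent utility at least $1-\varepsilon$. Exactly $n-k$ agents have $M^*(a)\in S_k$, so
\[
\sum_{a\in A}v_a(S_k)\ \ge\ (n-k)(1-\varepsilon)+k\Big(1-\frac kn\Big)\ =\ n-\frac{k^2}{n}-\varepsilon(n-k).
\]
Averaging over $k$ gives $\alg\ge 2n/3-1/6-\varepsilon n/2$. Since $\opt\le n$, this proves the bound for efficient instances.

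\section{Extension to Incomplete Preference Lists}\label{sec:ext}

The bound of~\cite{BCK} extends to incomplete lists, and so does Theorem~\ref{thm:ord}. Allow any number of items, let an agent take nothing if no item on his list is free, and let $M^*$ be any matching of agents to items on their lists. Lemma~\ref{lem:swap} still holds, since a step that takes nothing from $S'$ cannot break $S\subseteq S'$. An unhappy agent $a$ is matched in $M^*$ and finds $M^*(a)$ gone. By the lemma, the observer is at least as likely to find $M^*(a)$ gone. The observer finds at most $n/2$ items gone in expectation, so at most $n/2$ agents are unhappy in expectation.

\section{Conclusions and Open Directions}

The welfare guarantees above all come from one fact: in distribution, each agent chooses from a superset of what an idle observer sees. The worst-case expected number of happy agents lies between $n/2$ and $(n+1)/2$, and we leave its exact value open. To improve on $n/2$ one must count more than the agents who find $M^*(a)$ itself free. Indeed, if $n\ge2$ agents sit in a circle and each ranks the benchmark item of the next one first, then each finds his own benchmark item free with probability exactly $1/2$.

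\appendix
\section{Linear utilities on general instances}\label{app:lin}

We complete the proof of Theorem~\ref{thm:lin}. Nothing here is needed for Theorem~\ref{thm:ord}. Write $x^+=\max(x,0)$.

\paragraph{The guarantee.}
Inequality~\eqref{eq:lin} lets us apply to RSD the optimization that \cite[Appendix~C]{BCK} carries out for the probabilistic serial mechanism, where the constant is reported as $0.6602$. Let $M^*$ be optimal and fix the order of the agents. Consider an agent $a$, let $u=u_a(M^*(a))$, and let $s=j/n$ if $M^*(a)$ is the $j$th item taken. For $t\in[0,1)$, the value $v_a(S_{\lfloor nt\rfloor})$ is at least $1-t$, and it is at least $u$ if $t<s$. Use the second bound for $(s-\beta)^+\le t<s$ and the first elsewhere. Integrating over $t$ gives
\[
\frac1n\sum_{k=0}^{n}v_a(S_k)\ \ge\ \frac12-\beta(1-u)+g(s),
\qquad\text{where } g(s)=\int_{(s-\beta)^+}^{s}t\,dt .
\]
As $a$ ranges over the agents, $s$ ranges over $1/n,2/n,\ldots,1$. Since $g$ is increasing, the terms $g(s)$ add up to at least $n\int_0^1g=n(\beta/2-\beta^2/2+\beta^3/6)$. So the right-hand sides add up to at least
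\[
\beta\,\opt+\frac n6\,(\beta^3-3\beta^2-3\beta+3)\ =\ \beta\,\opt ,
\]
and~\eqref{eq:lin} gives $\alg\ge\frac n{n+1}\beta\,\opt$.

\paragraph{A matching instance.}
We adapt the block construction that~\cite{BCK} use for their upper bound of $2/3$. Let $n=q^2$ and $d=q^{2/3}$. Label both the agents and the items by pairs $(j,c)\in\{1,\ldots,q\}^2$, calling $j$ the level and $c$ the column. Put
\[
h_j(\ell)=\begin{cases}(j-\beta q)^+&\text{if } j-\beta q\le\ell\le j,\\ \ell&\text{otherwise.}\end{cases}
\]
This is nondecreasing in $\ell$ and at most $\ell$. Agent $(j,c)$ gives item $(\ell,c)$ the score $h_j(\ell)$, and gives item $(\ell,c')$ with $c'\ne c$ the score $\ell+d$. He ranks items by increasing score, breaking ties by lower level and then by column. Item $(\ell,c)$ then has rank $q\,h_j(\ell)+O(qd)$ on his list, and hence utility $1-h_j(\ell)/q+o(1)$.

The number of agents of a given column among the first $k$ arrivals is hypergeometric with $q$ draws and mean $k/q$. By Hoeffding's inequality~\cite{H}, it deviates from its mean by $d/2$ or more with probability at most $2e^{-d^2/(2q)}$. By a union bound, with probability $1-o(1)$ the arrival counts of any two columns differ by less than $d$ at all times. On this event, the $\ell$th agent to arrive from column $c$ takes item $(\ell,c)$. Indeed, by induction over the arrivals, this is the lowest free item in his column, while every free item in another column has level above $\ell-d$ and so score above $\ell$.

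For each agent, this index $\ell$ is uniform on $\{1,\ldots,q\}$. So agent $(j,c)$ has expected utility $\frac12+\frac12\min(j/q,\beta)^2+o(1)$, whereas item $(j,c)$ would give him $1-(j/q-\beta)^++o(1)$. Summing over the agents,
\[
\frac{\alg}{n}=\frac12+\frac{\beta^2}2-\frac{\beta^3}3+o(1),
\qquad
\frac{\opt}{n}\ge\frac12+\beta-\frac{\beta^2}2-o(1).
\]
By the equation defining $\beta$, the first constant is $\beta$ times the second. Thus $\alg\le(\beta+o(1))\,\opt$. \qed

\end{document}
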